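# High Probability Is Free for Perfect $L_2$ Sampling in Turnstile Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $L_2$ sampler reads a stream of insertions and deletions to a vector $x\in\mathbb Z^n$ and returns index $i$ with probability $x_i^2/\|x\|_2^2$. For failure probability $\delta$, the best known samplers use $O(\log^3 n\log(1/\delta))$ bits, while the known lower bound is $\Omega(\log^2 n\log(1/\delta))$. At $\delta=1/\mathrm{poly}(n)$ the optimal space thus lies between $\log^3 n$ and $\log^4 n$. This paper closes that gap from above. We give a sampler that uses $O(\log^3 n)$ bits in the worst case, always returns an index, and has total variation error $n^{-c}$ for any constant $c$. It needs no random oracle. The construction treats a sketch as a multi-antenna receiver in a Poisson field whose nearest transmitters have been removed, and it uses partial zero-forcing to make the sampling probabilities exact.

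## I. Introduction

### A. Background

An $L_p$ sampler keeps a small summary of a stream of updates to $x\in\mathbb Z^n$ and returns index $i$ with probability close to $|x_i|^p/\|x\|_p^p$. Samplers are subroutines for moment estimation, heavy hitters and duplicate detection [1]–[3]. They are normally allowed to fail with some probability $\delta$. When a sample is needed from each of many vectors, such as every row of a matrix, $\delta$ must be polynomially small.

The exponent $p=2$ is the largest that admits polylogarithmic space, and the known bounds do not meet there. The obstacle has a wireless description. Existing samplers rescale the coordinates at random and report the strongest one. The rescaled coordinates behave like Poisson transmitters with pathloss exponent $\alpha=4/p$. At $\alpha=2$ the interference diverges logarithmically, so a trial costing $\log^2 n$ bits succeeds with probability only about $1/\log n$. High probability then takes $\log^2 n$ trials. A larger $\alpha$ makes decoding easy but samples from the wrong distribution.

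An idea of Lin, Heath and Andrews [4] offers a way out. They study a large antenna array that uses partial zero-forcing (PZF) [5] against Poisson interferers with $\alpha>2$. The mean interference of the whole field is infinite. Once the nearest interferers are canceled, the mean is finite and *linear in the transmit power* [4, Prop. 2]. If coordinate $i$ transmits with power $x_i^2$, a field with $\alpha=4$ and its nearest points removed therefore weighs the coordinates exactly as $L_2$ sampling requires.

Research on $L_p$ sampling began with approximate samplers [1]–[3]. Jayaram and Woodruff [6] gave the first perfect ones. At $\delta=1/\mathrm{poly}(n)$ they use $O(\log^3 n)$ bits for $p<2$, which matches the lower bound of Kapralov et al. [7], but $O(\log^4 n)$ bits for $p=2$. Later work obtained fast updates for $p<2$ [8] and $p=2$ [9], and treated $p>2$ [10]. The logarithmic gap at $p=2$ is noted in [8]. Independent repetition is known to be suboptimal for estimating high moments [11]. To our knowledge, no $L_2$ sampler with $o(\log^4 n)$ bits and polynomially small $\delta$ was known, even with constant relative error.

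### B. Contributions and Outcomes

*1) Optimal space at high probability.* We construct a perfect $L_2$ sampler with $O(\log^3 n)$ bits that never fails (Prop. 3). This removes the factor $\log(1/\delta)$ from the bound of [6]. Together with [7], it shows that high-probability $L_2$ sampling takes $\Theta(\log^3 n)$ bits (Corollary 1).

*2) Sampling by telescoping residual interference.* The sampler visits $O(\log n)$ Poisson fields in which fewer and fewer of the nearest points are removed. Each field either returns an index or passes to the next. The probabilities telescope to $x_i^2/\|x\|_2^2$, so an undecodable field causes neither failure nor bias.

*3) Exact steps from noisy measurements.* Telescoping needs each step to be accurate to $1/\mathrm{poly}(n)$, although amplitudes can be measured only roughly. We achieve this with a random number of antennas and a filter of prescribed norm.

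Several tools are borrowed. Subsampling at geometric rates goes back to [12], and duplication of coordinates is used in [6]. Cosine estimators and Poisson sketches appear in [13], [14]. The prescribed norm is Stein's two-stage method [15], and our correction coin is a Bernoulli factory in the sense of [16]. We also use CountSketch [17], and Nisan's generator [18] in the manner of [19], [6].

## II. Mathematical Models

### A. Stream Model

The vector $x$ starts at zero and receives integer updates $x_i\leftarrow x_i+\Delta$. We assume $\sum|\Delta|\le B$, where $2n\le B\le n^{O(1)}$, and that the final vector is nonzero. Space includes every random bit that is read more than once.

Write $p_i=x_i^2/\|x\|_2^2$ and fix a constant $c\ge2$. A *$(\nu,\delta)$-sampler* fails with probability at most $\delta$. Conditioned on not failing, it returns $i$ with probability $(1\pm\nu)p_i\pm n^{-c}$. It is *perfect* if $\nu=0$ [6].

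Table I lists the parameters, and $n$ is large throughout. A quantity is *negligible* if it is at most $n^{O(1)}e^{-\Omega(m)}$, with exponents that do not depend on $C_1$. We take $C_1$ large enough that all negligible quantities below are at most $\eta$.

**Table I. Parameters**

| Parameter | Value |
|---|---|
| Error unit | $\eta=n^{-c-1}$ |
| Batch size | $m=\lceil C_1\ln n\rceil$ |
| Noise power | $N_0=0.01$ |
| Threshold ratio | $\beta=1+10^{-6}$ |
| Thresholds | $\theta_s=(B^2/\eta)\beta^{-s}$, $0\le s\le T$ |
| Number of steps | least $T$ with $\theta_T\le\eta^2$, so $T=O(\log n)$ |
| Network area | $R=24B^2/\theta_T$ |
| Set $\mathcal R$ of densities | powers of two in $[10^{-3}/(2nR),\,2\theta_0]$ |
| Modules per density | $D=1+\lceil\ln16/\ln\beta\rceil$ |

### B. Network Model

A *field of density $r$* contains, for each label $i\in\{1,\dots,n\}$, an independent planar Poisson process of density $r$. We describe a point by $v=\pi\cdot(\text{distance to the origin})^2$ and keep only the points with $1\le v\le R$. Each label thus has a Poisson process of intensity $r$ on $[1,R]$, and $r$ is also the mean number of its nearest points that were removed. Point $k$ has label $i_k$, location $v_k$ and amplitude gain $1/v_k$, which corresponds to $\alpha=4$.

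Points carry i.i.d. marks of one of two kinds. The first is
$$F=(E_1+E_2/\beta)^{-1},$$
where $E_1,E_2$ are independent unit exponentials. Note that $\mathbb E F\le\beta\,\mathbb E(E_1+E_2)^{-1}\le2$. For the second, let $U=\xi/\sqrt\chi$ with independent $\xi\sim\mathcal N(0,1)$ and $\chi\sim\chi^2_m$, and put
$$\zeta=\begin{cases}(1-U)^{-2}&\text{if }|U|\le1/2,\\ 1&\text{otherwise.}\end{cases}$$
Then $4/9\le\zeta\le4$, and $\mathbb P(|U|>1/2)=e^{-\Omega(m)}$.

### C. Sketch Model

An *antenna* attached to a field with marks $\mu_k$ is the counter
$$y=\sum_k x_{i_k}\sqrt{\mu_k}\,v_k^{-1}h_k,$$
where the $h_k$ are fresh i.i.d. $\mathcal N(0,1)$ variables. It is linear in $x$, so it can be maintained under updates. A *load antenna* has its own field with marks $\zeta$. An *interference antenna* has its own field with marks $F$. A *batch* consists of $m$ independent antennas of one kind.

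For each $r\in\mathcal R$ the sketch holds one *calibration batch* of load antennas and $D$ independent *modules*. A module consists of the following parts, all at density $r$.

- Two load batches and one interference batch.
- A *budget* $J$ with probability density $(1+j)e^{-j}/2$ on $j\ge0$.
- One *main field* with marks $F$, and three arrays attached to it. The arrays have $m+1$, $m+1$ and $4m(\lfloor J\rfloor+1)$ antennas.
- A CountSketch of the vector $(x_{i_k}\sqrt{F_k}/v_k)_k$ of the main field. It has $m$ repetitions with pairwise independent buckets and signs, and it estimates each entry by a median. The number $b$ of buckets is the least power of two with $b\ge512(1+J)$.

At query time a module is read at a threshold $\theta$. All its counters are divided by $\sqrt\theta$. Independent $\mathcal N(0,N_0)$ noise is then added to each array antenna and each interference antenna. For a point $k$ of the main field, write
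$$z_k=\frac{x_{i_k}\sqrt{F_k}}{v_k\sqrt\theta},\qquad I_k=N_0+\sum_{l\ne k}z_l^2 .$$
Array $j$ now reads
$$\mathbf y^{(j)}=z_k\mathbf h^{(j)}_k+\sqrt{I_k}\,\mathbf n^{(j)},\qquad j=1,2,3.\tag{1}$$
Given the main field and $J$, the six vectors $\mathbf h_k^{(j)},\mathbf n^{(j)}$ are independent standard Gaussian vectors.

### D. Receive Filters

The receiver of a module either *proposes* a label or *passes*.

1. List the $\lfloor33(1+J)\rfloor$ points with the largest CountSketch estimates in absolute value, or all points if there are fewer. Select one point $k$, giving each listed point probability $1/(33(1+J))$. With the remaining probability, pass.
2. For $j=1,2$, null the selected point: let $Q_j$ be the squared norm of the projection of $\mathbf y^{(j)}$ orthogonal to $\mathbf h^{(j)}_k$. If $Q_1>mJ$, pass.
3. Write $\mathbf h=\mathbf h_k^{(3)}$. If $\|\mathbf h\|^2<Q_2$, pass. Otherwise form
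$$\mathbf w=\frac{\mathbf h}{\|\mathbf h\|^2}+\Big(\frac1{Q_2}-\frac1{\|\mathbf h\|^2}\Big)^{1/2}\mathbf e,$$
where $\mathbf e$ is the unit vector along $(h_2,-h_1,0,\dots,0)$. Propose $i_k$ if $|\mathbf w^{\mathsf T}\mathbf y^{(3)}|\ge1$, and pass otherwise.

**Remark on the receiver.** The filter satisfies $\mathbf w^{\mathsf T}\mathbf h=1$ and $\|\mathbf w\|^2=1/Q_2$. It is deliberately noisier than the matched filter, so that its error has a law that does not depend on the interference. The budget is random because any fixed array of $O(\log n)$ antennas can be overwhelmed with constant probability. A random budget replaces this sharp cutoff by a smooth factor that we can measure and undo.

## III. Sampling with Ideal Randomness

In this section counters are real numbers and the random variables are stored for free. Section IV removes both assumptions.

### A. Residual Interference as a Sampling Weight

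Let $g(u)=\mathbb E[1-e^{-u\zeta}]$, and define
$$G_i(\theta)=\theta\int_1^R g\Big(\frac{x_i^2}{\theta v^2}\Big)\,dv,\qquad G(\theta)=\sum_iG_i(\theta),\qquad N(\theta)=\frac{G(\theta)}\theta .$$
Up to a common factor, $G_i(\theta)$ is the mean residual interference of label $i$ when each point's power is softly capped at $\theta$.

**Lemma 1.** *The following hold.*

*(a) Each $G_i$ is nondecreasing. For some $\kappa\in[2/5,4]$ and all $i$,*
$$(1-2\eta)\kappa x_i^2\le G_i(\theta_0)\le\kappa x_i^2,\qquad G_i(\theta_T)\le4\eta x_i^2 .$$

*(b) $N$ is nonincreasing. For $\theta_T\le\theta\le\theta_0$, we have $1/(4\theta_0)\le N(\theta)\le nR$ and $N(\theta/4)\ge2N(\theta)$.*

*Proof.* See Appendix A. ∎

By part (a), the weights start proportional to $x_i^2$ and end near zero. This uses the removal of the nearest points: with the integral taken over $(0,\infty)$, $G_i(\theta)$ would be proportional to $|x_i|$ at every threshold. Part (b) comes from the choice $\alpha=4$. It will ensure that only boundedly many thresholds need the same density.

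### B. One Step of the Sampler

Fix $r\in\mathcal R$ and $\theta\in[\theta_T,\theta_0]$. Define the *load* $t$ and the *survival factor* $C$ by
$$t=rN(\theta),\qquad C=\mathbb E\exp\Big(-\frac{\chi}{m}\Big(N_0+\sum_lz_l^2\Big)\Big),$$
where $\chi\sim\chi_m^2$ is independent of the main field.

**Proposition 1.** *Up to a negligible error, the receiver proposes label $i$ with probability*
$$\frac{tC}{66(1-1/\beta)}\cdot\frac{G_i(\theta)-G_i(\theta/\beta)}{G(\theta)}.\tag{2}$$

*Proof.* See Appendix B. ∎

The second factor in (2) is the probability we want. The first depends on $x$ but not on $i$, and the three batches of the module let us cancel it.

A load antenna with normalized reading $y$ defines a coin with heads probability $(1-\cos(\sqrt2\,y))/2$. An interference antenna defines a coin with heads probability $(1-\cos(\sqrt{2\chi/m}\,y))/2$, where $\chi\sim\chi^2_m$ is fresh.

**Lemma 2.** *Averaged over its antenna, a load coin has heads probability $q=(1-e^{-t})/2$, and an interference coin has heads probability $q'=(1-C)/2$. If $0.0016\le t\le0.005$, the three batches of a module yield a* correction coin *whose heads probability is*
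$$\frac{66(1-1/\beta)}{tC}$$
*up to a negligible error. The procedure does not need to know $t$ or $C$.*

*Proof.* See Appendix C. ∎

### C. The Complete Sampler

Let $\Lambda=D|\mathcal R|=O(\log n)$ be the number of modules. The budgets are drawn before the stream begins. If their sum exceeds $2(\Lambda\ln3+\ln(1/\eta))$, the algorithm stores nothing and returns index 1. Otherwise it answers a query as follows.

1. For each $s<T$, toss the coins of all calibration batches at threshold $\theta_s$. Let $r_s$ be the smallest density whose fraction of heads is at least $0.001$. Assign to step $s$ an unused module of density $r_s$.
2. For $s=0,\dots,T-1$, read the assigned module at threshold $\theta_s$. If its receiver proposes $i$ and its correction coin shows heads, return $i$ and stop.
3. If the assignment is impossible or no step returns an index, return index 1.

**Proposition 2.** *The sampler stores $O(\log^2 n)$ counters. Its output is within total variation distance $O(\eta\log n)$ of $(p_i)$.*

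*Proof.* A module has $O(m(1+J))$ counters, so the cap on the budgets gives the first claim. Since $\mathbb Ee^{J/2}=3$, Markov's inequality shows that the cap is exceeded with probability at most $\eta$. We may therefore analyze the algorithm without the cap.

By Hoeffding's inequality, all calibration fractions are within $0.0002$ of their means, except with negligible probability. Condition on a calibration outcome with this property. The modules are independent of it.

By Lemma 1(b), the smallest density has $q\le0.0005$ and the largest has $q>0.1$. Hence $r_s$ exists and $r_s/2\in\mathcal R$. At threshold $\theta_s$ we have $q\ge0.0008$ for density $r_s$ and $q\le0.0012$ for density $r_s/2$. This gives
$$0.0016\le r_sN(\theta_s)\le0.005 .$$
Steps that share a density thus have values of $N$ within a factor smaller than 4. By Lemma 1(b), their thresholds are within a factor smaller than 16. There are at most $D$ such steps, so the assignment succeeds.

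Different steps use independent modules, and the correction coin of a module is independent of its receiver. By Prop. 1 and Lemma 2, the outcome of step $s$ is within negligible total variation distance of an exact step. The exact step returns $i$ with probability $(G_i(\theta_s)-G_i(\theta_{s+1}))/G(\theta_s)$ and passes with probability $G(\theta_{s+1})/G(\theta_s)$.

A chain of exact steps reaches step $s$ with probability $G(\theta_s)/G(\theta_0)$. It therefore returns $i$ with probability
$$\sum_{s<T}\frac{G_i(\theta_s)-G_i(\theta_{s+1})}{G(\theta_0)}=\frac{G_i(\theta_0)-G_i(\theta_T)}{G(\theta_0)}=(1\pm O(\eta))\,p_i,$$
by Lemma 1(a). Coupling each of the $T$ steps with its exact version completes the proof. ∎

**Remark 1.** An individual budget can be as large as $\Theta(\log n)$. The saving arises because the *sum* of the $O(\log n)$ budgets is also $O(\log n)$ with high probability.

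## IV. Sampling with Stored Randomness

The sketch uses polynomially many random variables, which cannot all be stored. Applying Nisan's generator to the whole sketch would cost $O(\log^4 n)$ bits and erase the gain. We apply it separately to $O(\log n)$ pieces, each of which can be tested with $O(\log n)$ bits of memory.

**Proposition 3 (main result).** *For every constant $c$, there is a one-pass turnstile algorithm that uses $O(\log^3 n)$ bits in the worst case and always returns an index. For every nonzero final vector $x$, its output is within total variation distance $n^{-c}$ of $(x_i^2/\|x\|_2^2)_i$. The algorithm is a linear sketch, needs no random oracle, and has polynomial update and query time.*

*Proof.* See Appendix D. ∎

For the matching lower bound, recall the universal relation problem. Alice and Bob hold distinct $u,u'\in\{0,1\}^n$. After one message from Alice, Bob must name an index where they differ. With public coins and error probability $\delta$, this takes
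$$\Theta\big(\min\{n,\ \log(1/\delta)\log^2(n/\log(1/\delta))\}\big)$$
bits [7].

**Corollary 1.** *Fix $a>0$. For every $0\le\nu<1$ and every $\delta\le n^{-a}$, the optimal space of a $(\nu,\delta)$-sampler for $L_2$ is $\Theta(\log^3 n)$ bits.*

*Proof.* Prop. 3 gives a $(0,0)$-sampler. Conversely, Alice inserts $u$ and sends the memory of the sampler, and Bob deletes $u'$. The output lies in the support of $u-u'$ except with probability $n^{-a}+n^{1-c}$. The bound of [7] at this error probability is $\Omega(\log^3 n)$. ∎

## V. Comparison and a Worked Example

Table II compares the bounds. The constants in our construction are large and have not been optimized, so we report no simulations.

**Table II. Space for $L_2$ sampling at $\delta=1/\mathrm{poly}(n)$**

| Source | Guarantee | Bits |
|---|---|---|
| [2], as stated in [6] | relative error $\nu$ | $O(\nu^{-2}\log^4 n)$ |
| [6] | perfect | $O(\log^4 n)$ |
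| Prop. 3 | perfect, never fails | $O(\log^3 n)$ |
| [7] | lower bound, any $\nu<1$ | $\Omega(\log^3 n)$ |

To see why no repetition is needed, let $x$ have $k$ entries equal to $A\gg1$ and $kA^2$ entries equal to 1. The two groups have equal mass. Take a threshold with $1\ll\theta\ll A^2$. By Appendix A, a large entry has $G_i(\theta)\le4A\sqrt\theta$, while a small entry still has $G_i(\theta)\approx\kappa$.

The sampler therefore gets past the large entries with probability about $1/2$. A conventional sampler would treat a missed large entry as a failure and try again. Here a miss falls within the event on which a small entry is due, and the later steps supply one.

## VI. Conclusions

We have shown that perfect $L_2$ sampling with polynomially small failure probability takes $\Theta(\log^3 n)$ bits. The same space was previously needed to reach constant success probability. The gain comes from replacing a field at the critical pathloss exponent by a sequence of easily decoded fields with their nearest points removed.

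For larger $\delta$, our result improves the upper bound by a factor $\log(1/\delta)$, but we prove no new lower bound. Our update time is polynomial, as in [6]. Combining the space bound with the fast updates of [8], [9] is a natural next step.

## Appendix

### A. Proof of Lemma 1

The function $g$ is increasing and concave, with $g(0)=0$. Hence $G_i$ is nondecreasing and $N$ is nonincreasing. From $4/9\le\zeta\le4$ and $1-e^{-4/9}>1/3$,
$$\tfrac13\min(1,u)\le g(u)\le\min(1,4u),\qquad(1-2u)\,u\,\mathbb E\zeta\le g(u)\le u\,\mathbb E\zeta.\tag{3}$$

At $\theta_0$ every argument of $g$ is at most $\eta$. The second pair of bounds in (3) then gives the claim on $G_i(\theta_0)$, with $\kappa=(1-1/R)\mathbb E\zeta$. The first pair gives
$$G_i(\theta)\le\theta\int_0^\infty\min\Big(1,\frac{4x_i^2}{\theta v^2}\Big)dv=4\sqrt\theta\,|x_i|.$$
Since $|x_i|\le x_i^2$ for integers, $G_i(\theta_T)\le4\eta x_i^2$. This proves (a).

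The range of $N$ follows from (a), $\|x\|_2\ge1$ and $g\le1$. For its growth, put $u=x_i^2/\theta\le R/24$. Substituting $v=2w$,
$$\int_1^Rg(4u/v^2)\,dv=2\int_{1/2}^{R/2}g(u/w^2)\,dw .$$
By (3), the integral of $g(u/w^2)$ over $[1/2,1]$ is at least $\min(1,u)/6$. Its integral over $[R/2,R]$ is at most $4u/R\le\min(1,u)/6$. So the right side is at least $2\int_1^Rg(u/w^2)\,dw$. Summing over $i$ proves (b). ∎

### B. Proof of Proposition 1

In Steps 1–3 we fix the budget $J$, a point $k$, and an arbitrary amplitude vector $z$ with $L$ entries.

*Step 1: the list.* Suppose $I_k\le2J$ and $|z_k|\ge1/2$. Consider the estimate of any point $l$ in one repetition of CountSketch. If $l\neq k$, then $k$ shares its bucket with probability $1/b$. The points other than $k$ and $l$ contribute an error with second moment at most $2J/b$. The error thus exceeds $1/8$ with probability at most $(1+128J)/b\le1/4$.

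Except with probability $Le^{-\Omega(m)}$, all the medians are therefore accurate to $1/8$. The estimate of $k$ is then at least $3/8$ in absolute value. Any other point with such an estimate has $|z_l|\ge1/4$, and there are at most $32J$ of these. Hence $k$ is listed.

*Step 2: the filter outputs.* The arrays are independent of the list. By (1), nulling $\mathbf h_k^{(j)}$ removes the signal and leaves $m$ Gaussian dimensions. So
$$Q_1=I_k\chi_1,\qquad Q_2=I_k\chi_2,$$
with independent $\chi_1,\chi_2\sim\chi_m^2$. The filter $\mathbf w$ is independent of $\mathbf n^{(3)}$. Whenever it is defined,
$$\mathbf w^{\mathsf T}\mathbf y^{(3)}=z_k+\sqrt{I_k/Q_2}\;\xi=z_k+U,\qquad U=\xi/\sqrt{\chi_2},$$
where $\xi\sim\mathcal N(0,1)$ is independent of $\chi_1$, $\chi_2$ and $\mathbf h$.

If $|U|\le1/2$, the test $|z_k+U|\ge1$ is equivalent to $z_k^2(1-\mathrm{sgn}(z_k)U)^{-2}\ge1$. Since $U$ is symmetric,
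$$\mathbb P(|z_k+U|\ge1)=\mathbb P(z_k^2\zeta\ge1)\pm e^{-\Omega(m)}.\tag{4}$$

*Step 3: one point.* We claim that $k$ is selected and proposed with probability
$$\frac{\mathbb P(I_k\chi\le mJ)\;\mathbb P(z_k^2\zeta\ge1)}{33(1+J)}\pm(L+1)e^{-\Omega(m)}.\tag{5}$$

If $I_k>2J$, both the true probability and the main term are at most $\mathbb P(\chi<m/2)$. If $|z_k|<1/2$, the main term is zero and the true probability is at most $\mathbb P(|U|>1/2)$.

In the remaining case, Step 1 applies. Moreover, $Q_2\le3mJ\le\|\mathbf h\|^2$ except with probability $e^{-\Omega(m)}$, by the tail bounds for $\chi^2$ variables. The two remaining tests depend on $\chi_1$ and on $U$, which are independent. With (4), this proves (5).

*Step 4: averaging.* For every $a\ge0$,
$$\mathbb E\,\frac{\mathbf 1\{J\ge a\}}{33(1+J)}=\frac{e^{-a}}{66}.$$
The average of the main term of (5) over $J$ is therefore
$$\psi_k(z)=\frac1{66}\,\mathbb P(z_k^2\zeta\ge1)\;\mathbb E_\chi e^{-I_k\chi/m}.\tag{6}$$
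The number $L$ of points is Poisson with polynomial mean, so the errors in (5) have a negligible expected sum.

Mecke's formula [20, Thm. 4.1] states that a Poisson process $\Phi$ with intensity measure $\lambda$ satisfies
$$\mathbb E\sum_{k\in\Phi}f(k,\Phi\setminus\{k\})=\int\mathbb Ef(k,\Phi)\,\lambda(dk)$$
for nonnegative $f$. Applied to (6), it gives
$$\mathbb E\sum_{k:\,i_k=i}\psi_k(z)=\frac{rC}{66}\int_1^R\mathbb P\Big(\frac1F\le\frac{x_i^2\zeta}{\theta v^2}\Big)\,dv .$$
The variable $1/F$ has density $(e^{-u}-e^{-\beta u})/(1-1/\beta)$, so
$$\mathbb P(1/F\le u\zeta)=\frac{g(u)-g(\beta u)/\beta}{1-1/\beta}.$$
The integral thus equals $(G_i(\theta)-G_i(\theta/\beta))/(\theta(1-1/\beta))$. Substituting $r/\theta=t/G(\theta)$ yields (2). ∎

### C. Proof of Lemma 2

*Step 1: the coins.* Given its field, an antenna reading is a centered Gaussian with some variance $\sigma^2$, and $\mathbb E\cos(\sqrt{2a}\,y)=e^{-a\sigma^2}$. For an interference antenna this gives $q'=(1-C)/2$. For a load antenna, the Laplace functional of the Poisson process gives $\mathbb Ee^{-\sigma^2}=e^{-t}$, so $q=(1-e^{-t})/2$.

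Now let $0.0016\le t\le0.005$. Then $0.00079\le q\le0.0025$. Since $\mathbb E[F\chi/m]\le2$, Jensen's inequality and (3) give
$$\mathbb E\min(1,uF\chi/m)\le2\min(1,u)\le6g(u).$$
By Campbell's formula, $1-C\le N_0+6t\le0.04$. Hence $q'\le0.02$.

*Step 2: power series.* Let $f(\rho)=\sum_{j\ge0}a_j\rho^j$ with $a_0=1$ and $|a_j|\le2^j$. Let $K\sim\mathrm{Bin}(m,\rho)$ with $\rho\le0.02$. Writing $(K)_j$ for the falling factorial, put
$$\tilde f=\sum_{j\le K}a_j\frac{(K)_j}{(m)_j}.$$
Then $\mathbb E\tilde f=\sum_{j\le m}a_j\rho^j=f(\rho)\pm e^{-\Omega(m)}$.

Set $\hat f=\tilde f$ if $K\le m/8$, and $\hat f=1$ otherwise. In the first case $(K)_j/(m)_j\le8^{-j}$, so always $2/3\le\hat f\le4/3$. Since $|\tilde f|+1\le2^{K+1}$,
$$\mathbb E|\hat f-\tilde f|\le\mathbb E\big[2^{K+1}2^{K-m/8}\big]=2\cdot2^{-m/8}(1+3\rho)^m=e^{-\Omega(m)}.$$

*Step 3: the correction coin.* We have
$$\frac1{tC}=\frac1{2q}\,f_1(q)\,f_2(q'),\qquad f_1(q)=\int_0^1(1-2q)^\tau d\tau,\qquad f_2(q')=\frac1{1-2q'} .$$
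Both $f_1$ and $f_2$ satisfy the hypothesis of Step 2, because $|\binom\tau j|\le1$ for $0\le\tau\le1$. Compute $\hat f_1$ from the first load batch and $\hat f_2$ from the interference batch.

If the second load batch has $K$ heads, then
$$\mathbb E\,\frac{m+1}{K+1}=\frac{1-(1-q)^{m+1}}q .$$
Put $\hat f_0=\min\{(m+1)/(K+1),\,2500\}$. Since $q\ge0.00079$, the cap is active with probability $e^{-\Omega(m)}$. Thus $\mathbb E\hat f_0=1/q$ up to a negligible error.

Toss a coin with heads probability $33(1-1/\beta)\hat f_0\hat f_1\hat f_2$. This number lies in $[0,1]$, since it is at most $33\cdot10^{-6}\cdot2500\cdot16/9$. The three factors are independent, so its mean is as claimed. ∎

### D. Proof of Proposition 3

We modify the sampler in three steps. The proof of Prop. 2 uses only the accuracy of the calibration, the outcome law of each module, the tail bound on the budgets, and the independence of these parts. We check that each is preserved up to $O(\eta)$.

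*Step 1: a finite universe.* Let $P$ be a large power of $n$, chosen before $C_1$. In every field, give each label $P$ slots. Each slot is occupied independently with probability $r(R-1)/P$, and an occupant receives a uniform location and a mark.

By the binomial approximation to the Poisson law, this changes a field by at most $n(rR)^2/P$ in total variation. Clip the marks $F$ at $P$, an event of probability $O(P^{-2})$ per slot, and clip all Gaussians at $\pm n$. For $P$ large enough, the total change is $O(\eta)$. Points are now named by the $nP$ slots.

*Step 2: finite precision.* Let $\varepsilon=n^{-\Theta(1)}$ be chosen after $C_1$. Generate every random variable from uniform bits as an $O(\log n)$-bit dyadic number. Couple it with the exact variable so that the two are within $\varepsilon$, except with probability $\varepsilon$. Round the gains $\sqrt{\mu_k}/v_k$ in the same way. Each counter is now an exact linear form in $x$ with $O(\log n)$ bits. In the estimates below, the powers of $n$ do not depend on $\varepsilon$.

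The coin probabilities are Lipschitz in the counters, so they change by $n^{O(1)}\varepsilon$.

For the receiver, fix the rounded main field. Formula (5) was proved for every amplitude vector, so only the rounding in the arrays and the filters needs attention. Outside an event of probability $O(\varepsilon^{1/10})$, the quantities $\|\mathbf h_k^{(j)}\|^2$, $h_1^2+h_2^2$ and $Q_2$ all exceed $\varepsilon^{1/10}$. Rounding then moves $Q_1$, $Q_2$, $\|\mathbf h\|^2$ and $\mathbf w^{\mathsf T}\mathbf y^{(3)}$ by at most $n^{O(1)}\varepsilon^{1/4}$.

Since $I_k\ge N_0$, the densities of $Q_1$ and $Q_2$ are bounded. The density of $U$ is $O(\sqrt m)$. A test therefore changes its outcome with probability $n^{O(1)}\varepsilon^{1/10}$, and (5) holds with this additional error.

Rounding $J$ changes the average (6) by $O(\varepsilon)$. By (4), $\psi_k$ is within $e^{-\Omega(m)}$ of a function of $z$ with Lipschitz constant $n^{O(1)}$. Rounding the main field thus changes $\mathbb E\psi_k$ by $n^{O(1)}\varepsilon+e^{-\Omega(m)}$. For $\varepsilon$ small enough, the sum of these errors over all slots is $O(\eta)$.

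*Step 3: pseudorandom tables.* We use Nisan's theorem [18]. For any $W$, $\ell$ and $\varepsilon$, there is a generator of $\ell$ bits with seed length $O(\log\ell\cdot\log(W\ell/\varepsilon))$. It changes the acceptance probability of every read-once branching program of width $W$ by at most $\varepsilon$. Each output bit is computable in polynomial time and in space linear in the seed length. For $W,\ell,1/\varepsilon=n^{O(1)}$, the seed has $O(\log^2 n)$ bits.

Give an independent seed to each batch, to each main field, and to the three arrays of each module. Order each table antenna by antenna, and slot by slot within an antenna. The counters depend only on the final vector $x$, which we may build into a branching program along with $\theta$ and any query-time random bits. Three kinds of programs suffice.

- *A batch.* The program computes one antenna at a time, tosses its coin and counts heads. It needs $O(\log n)$ bits of memory. The law of the count therefore changes by at most $(m+1)\varepsilon$. This preserves both the calibration and Lemma 2.
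- *The arrays.* Fix any main field, budget and point $k$. The program computes one antenna at a time. For each array it accumulates $\|\mathbf y\|^2$, $\mathbf h_k^{\mathsf T}\mathbf y$ and $\|\mathbf h_k\|^2$, and it keeps the first two entries of $\mathbf h_k^{(3)}$ and $\mathbf y^{(3)}$. These $O(\log n)$ bits determine all the tests on $k$. So (5) holds for every main field, with an additional error $\varepsilon$.
- *The main field.* For a fixed slot $k$, the value $\psi_k(z)\in[0,1]$, taken to be zero if the slot is empty, depends only on $z_k$ and $\sum_lz_l^2$. A program computes these in one pass with $O(\log n)$ bits. Thus $\mathbb E\psi_k$ changes by at most $\varepsilon$.

Summing over the $nP$ slots shows that Prop. 1 still holds up to $O(\eta)$ in total variation. Distinct modules remain independent. The proof of Prop. 2 now gives total error $O(\eta\log n)\le n^{-c}$.

*Space and time.* The algorithm stores the following.

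- $O(\log^2 n)$ counters of $O(\log n)$ bits each.
- $O(\log n)$ generator seeds of $O(\log^2 n)$ bits each.
- $O(\log^2 n)$ pairwise independent hash functions of $O(\log n)$ bits each.
- $O(\log n)$ budgets of $O(\log n)$ bits each.

The total is $O(\log^3 n)$ bits. An update regenerates the slots of one label, and a query scans all slots. Both take polynomial time within the same space. ∎
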